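# Looking One Tree Ahead: Identifiability and Polynomial-Time Recovery of Vine Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

A simplified vine copula on $d$ variables has one of $2^{\Theta(d^2)}$ structures, which in practice is chosen by a greedy heuristic or by random search. We prove that the structure is generically determined by the distribution, and that it can be recovered by an algorithm whose runtime is polynomial in the dimension and the sample size. For Clayton, Frank, Gumbel, Joe and Student $t$ pair-copulas, in any combination and any dimension, this holds for almost all parameters. For nonparametric pair-copulas it holds on an open and dense set. The algorithm selects maximum spanning trees one at a time, as Dissmann's does, but takes its weights from violations of the simplifying assumption in the *next* tree. It is consistent without smoothness assumptions. Under a Lipschitz condition, a fixed number of trees is recovered from $O(\log d)$ observations at fixed signal strength, even under slight misspecification.

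## 1 Introduction

Vine copulas build a multivariate distribution from bivariate pieces arranged on a sequence of trees (Bedford and Cooke, 2002; Aas et al., 2009). The fit depends on this sequence, called the structure, and choosing it is a central open problem of the field (Czado and Nagler, 2022). The default is the greedy rule of Dissmann et al. (2013). Vatter and Nagler (2025) showed that drawing structures at random and validating them often does better. Their guarantees compare the sampled candidates with one another, and there are $2^{(d-2)(d-3)/2-1}d!$ structures to sample from (Morales-Nápoles, 2011).

Two basic questions remain, even when the data do come from a simplified vine. Does the distribution determine the structure? If so, can the structure be found without an exponential search? We answer both affirmatively for generic pair-copulas. Some restriction is needed, since a Gaussian copula is a simplified vine for every structure.

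**Contributions**

- We introduce a faithfulness condition for vines and prove that it is generic, both in the standard parametric families and nonparametrically (Theorem 3.3).
- We prove that a faithful vine has a unique structure. Every simplified vine with another structure is separated from it in total variation, whatever its margins and pair-copulas (Theorem 3.4).
- We give a nonparametric algorithm that recovers the structure in $O(nd^3+nd\log n+d^5)$ operations, with a consistency theorem and a finite-sample bound (Theorem 3.6). To our knowledge, it is the first polynomial-time method proved to recover a general vine structure.

**Outline** Section 2 recalls vines and earlier work. Section 3 presents the algorithm and the main results. Section 4 compares it with existing methods, and Section 5 concludes. Proofs are in Appendix B.

## 2 Background

### 2.1 Copulas and vines

Let $d\ge3$ and $[d]=\{1,\dots,d\}$. We write $Da$ for $D\cup\{a\}$. For a random vector $\boldsymbol X$ with continuous margins and a copula density, put
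$$U_{a|D}=F_{a|D}(X_a\mid \boldsymbol X_D).$$

A *vine* $\mathcal V$ is a sequence of trees $T_1,\dots,T_{d-1}$. The vertex set of $T_1$ is $[d]$. The vertices of $T_{t+1}$ are the edges of $T_t$, and two of them may be joined only if they share a vertex. Each edge $e$ of $T_t$ has a label $(a_e,b_e\mid D_e)$, with conditioned set $\{a_e,b_e\}$ and $|D_e|=t-1$.

Let $\mathcal P$ be the set of almost everywhere positive bivariate copula densities, with the $L^1$ metric. We call a distribution *$\mathcal V$-simplified* if its margins are continuous and its copula density is
$$c(\boldsymbol u)=\prod_{e} c_e(u_{a_e|D_e},u_{b_e|D_e}),\qquad c_e\in\mathcal P. \tag{1}$$
The *h-function* of $q\in\mathcal P$ is $Q(y\mid x)=\int_0^yq(x,w)\,dw$. The arguments in (1) are computed recursively: $U_{b_e|D_ea_e}$ is the h-function of $c_e$ evaluated at $(U_{b_e|D_e}\mid U_{a_e|D_e})$, and symmetrically. The vine is *$K$-truncated* if $c_e\equiv1$ in all trees after $T_K$. The case $K=d-1$ is no restriction.

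The *blocks* of $\mathcal V$ are the empty set, the singletons, and the sets $D_e\cup\{a_e,b_e\}$. For a block $D$, let
$$N(D)=\{a\notin D: Da\text{ is a block}\}.$$
Let $T_D$ be the graph on $N(D)$ that joins $a$ and $b$ when $(a,b\mid D)$ is an edge of $\mathcal V$. In particular $T_\emptyset=T_1$. We use two standard facts (see Kurowicka and Cooke, 2006; Tran et al., 2023).

**(V1)** The blocks inside a block $S$ form a vine on $S$, and the corresponding factors of (1) give the copula density of $\boldsymbol X_S$. If $S$ has conditioned set $\{a,b\}$, then $S\setminus a$, $S\setminus b$ and $S\setminus\{a,b\}$ are blocks. Every block strictly inside $S$ lies in $S\setminus a$ or in $S\setminus b$.

**(V2)** Given $T_1,\dots,T_{t-1}$, choosing $T_t$ is the same as choosing a spanning tree $T_D$ on $N(D)$ for each block $D$ of size $t-1$.

For $t\ge2$, (V2) holds because the admissible edges form the line graph of $T_{t-1}$, whose cycles all lie within the cliques indexed by these blocks.

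### 2.2 Why the Structure Matters

Formula (1) contains the *simplifying assumption*: $(U_{a_e|D_e},U_{b_e|D_e})$ is independent of $\boldsymbol X_{D_e}$ for every edge (Kurz and Spanhel, 2022). Gaussian, Student $t$ and Clayton copulas satisfy it for every structure (Stöber et al., 2013). Outside such cases, a change of structure is believed to destroy it. Gruber and Czado (2015) remark that different structures generally give different densities, and Nagler (2025) illustrates the effect in a three-dimensional simulation. We know of no general proof.

### 2.3 Related Work

**Structure selection** The closest work is Kraus and Czado (2017), who first used tests of the simplifying assumption to select structures. Their first algorithm tests the candidate edges of the current tree. Their second is restricted to C-vines and chooses each root by testing the edges it would create in the next tree. We take the idea of looking one tree ahead from that algorithm. They evaluate both procedures empirically. Other approaches use Bayesian model selection (Gruber and Czado, 2015; Barone et al., 2026), Monte Carlo tree search (Chang et al., 2019), or random search (Vatter and Nagler, 2025). For a single tree, the problem was solved by Chow and Liu (1968).

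**Identifiability** Our results are modeled on the theory of Bayesian networks. There, faithfulness is generic (Meek, 1995) and permits consistent learning (Spirtes et al., 2000), and non-Gaussianity resolves ambiguities of the Gaussian case (Shimizu et al., 2006). Our condition concerns constant conditional copulas rather than conditional independence. It differs from faithfulness to a directed graph, which Arrieta-Prieto (2026) uses for variable selection with vines.

**Estimation** For a known structure, stepwise nonparametric estimation was studied by Hobæk Haff and Segers (2015) and Nagler and Czado (2016). Our estimator is a binned version of that approach. Our score is a measure of non-simplifyingness in the spirit of Derumigny (2025).

## 3 Methodology

### 3.1 Setup

For a distribution function $\mu$ on $[0,1]^3$, let
$$\sigma(\mu)=\int_{[0,1]^3}|\mu(x,y,z)-z\,\mu(x,y,1)|\,dx\,dy\,dz .$$
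For distinct $a,b,v\notin D$, define the *score*
$$s_D(a,b\mid v)=\sigma\big(\text{law of }(U_{a|Dv},\,U_{b|Dv},\,U_{v|D})\big).$$
It vanishes exactly when the first two variables are jointly independent of the third. We also use the dependence measure of Schweizer and Wolff (1981), without its normalizing constant:
$$r_D(a,b)=\int_{[0,1]^2}|\mathbb P(U_{a|D}\le x,\ U_{b|D}\le y)-xy|\,dx\,dy .$$

**Lemma 3.1.** *Let $\boldsymbol X$ be $\mathcal V$-simplified, let $D$ be a block, and write $W_a=U_{a|D}$ for $a\in N(D)$.*

1. *The vector $(W_a)_{a\in N(D)}$ is independent of $\boldsymbol X_D$. Hence $U_{a|Dv}=H_{a|v}(W_a\mid W_v)$ for all distinct $a,v\in N(D)$, where $H_{a|v}(x\mid z)=\mathbb P(W_a\le x\mid W_v=z)$.*
2. *If $a$ and $b$ are both adjacent to $v$ in $T_D$, then $s_D(a,b\mid v)=0$.*
3. *If the vine is $(|D|+1)$-truncated, then $(W_a)_{a\in N(D)}$ is a Markov tree on $T_D$, with the pair-copulas of the edges of $T_D$.*

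Part 1 says that, once the earlier trees are right, *every* admissible edge of the current tree satisfies the simplifying assumption. Testing these edges therefore cannot tell true from false ones. It also shows that, for $a,b,v\in N(D)$, the score $s_D(a,b\mid v)$ is a trivariate quantity however large $D$ is. It vanishes exactly when the conditional copula of $(W_a,W_b)$ given $W_v=z$ is almost everywhere constant in $z$.

### 3.2 Faithfulness and Identifiability

A triple $(a,b\mid v)$ of distinct elements of $N(D)$ is *off-path* if $v$ is not on the path from $a$ to $b$ in $T_D$.

**Definition 3.2.** A $\mathcal V$-simplified distribution is *$K$-faithful* if $s_D(a,b\mid v)>0$ for every block $D$ with $|D|<K$ and every off-path triple in $N(D)$. The smallest of these scores is denoted by $\Delta_0$.

By the *standard families* we mean Clayton ($\theta>0$), Frank ($\theta\in\mathbb R$), Gumbel ($\theta>1$), Joe ($\theta>1$), Student $t$ ($|\rho|<1$, $\nu>0$), and their rotations.

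**Theorem 3.3 (Faithfulness is generic).** *Fix a vine $\mathcal V$ and $1\le K\le d-1$, and consider $K$-truncated models.*

1. *Assign a standard family or the Gaussian family to each edge of the first $K$ trees, so that no two Gaussian edges of the same tree share a vertex. Give each edge its own parameters. Then the model is $K$-faithful for Lebesgue-almost all parameter values.*
2. *The $K$-faithful tuples of pair-copulas form an open and dense set in the product of the spaces $\mathcal P$. Moreover, for arbitrary $c_e\in\mathcal P$, the pair-copulas $(1-\gamma_e)c_e+\gamma_ec^{\mathrm{Frank}}_{\theta_e}$ give a $K$-faithful model for almost all choices of $(\gamma_e,\theta_e)\in(0,1)\times\mathbb R$.*

The multivariate Student $t$ and Clayton copulas do not contradict part 1. Their pair-copula parameters are tied across edges and lie in a null set.

**Theorem 3.4 (Identifiability).** *Let $P$ be $\mathcal V$-simplified and $K$-faithful, and let $P'$ be $\mathcal V'$-simplified. If $\mathcal V$ and $\mathcal V'$ differ in one of their first $K$ trees, then*
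$$\mathrm{TV}(P,P')\ge\Delta_0/18\qquad\text{and}\qquad \mathrm{KL}(P\,\|\,P')\ge\Delta_0^2/162 .$$

No faithfulness is assumed for $P'$. For $K=d-1$, the structure $\mathcal V$ is thus the only one for which $P$ satisfies the simplifying assumption, and the only one that can attain zero excess log-loss.

### 3.3 A Look-Ahead Algorithm

Fix $\lambda\ge0$ and define the *cost*
$$\kappa_D(a,b\mid v)=s_D(a,b\mid v)+(\lambda-r_D(a,v))_++(\lambda-r_D(b,v))_+ .$$
Call $\lambda$ *admissible* if $\lambda\le r_D(a,b)$ for every edge $\{a,b\}$ of every $T_D$ with $|D|<K$. Let $\Delta_\lambda\ge\Delta_0$ be the smallest cost of an off-path triple with $|D|<K$. The choice $\lambda=0$ is always admissible and needs no tuning. A positive $\lambda$ helps in high dimensions, where distant variables are nearly independent and have small scores.

A *detour* from $a$ to $b$ is a sequence $a=v_0,v_1,\dots,v_k=b$ in $N(D)$, with $k\ge2$, in which any three consecutive entries are distinct. Define the weight
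$$w_D(a,b)=\min_{\text{detours from }a\text{ to }b}\ \max_{0<i<k}\ \kappa_D(v_{i-1},v_{i+1}\mid v_i), \tag{2}$$
with $\min\emptyset=\infty$. It measures how far the simplifying assumption must be violated in order to connect $a$ and $b$ indirectly.

**Lemma 3.5.** *Let $|D|<K$ and let $\lambda$ be admissible. If $\{a,b\}$ is not an edge of $T_D$, then $w_D(a,b)=0$. If it is an edge, then every detour from $a$ to $b$ contains an off-path triple $(v_{i-1},v_{i+1}\mid v_i)$, so $w_D(a,b)\ge\Delta_\lambda$.*

For a faithful vine, $T_D$ is therefore the unique maximum spanning tree for $w_D$. Algorithm 1 applies this rule with estimated costs.

> **Algorithm 1: Look-ahead selection of vine structures.**
>
> **Input:** $n$ observations, number of trees $K$, threshold $\lambda\ge0$.
>
> 1. Form disjoint folds $I_0,\dots,I_K,I_*$ of size $n_0=\lfloor n/(K+2)\rfloor$. Let $m=\lceil n_0^{1/3}\rceil$, and let $\lceil\cdot\rceil_m$ round up to the grid $\{0,1/m,\dots,1\}$.
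> 2. Set $\widehat U_{a|\emptyset}=\lceil\widehat F_a(X_a)\rceil_m$, where $\widehat F_a$ is the empirical distribution function on $I_0$.
> 3. For $t=1,\dots,K$ and each block $D$ of size $t-1$ in the trees selected so far:
>    - For distinct $a,v\in N(D)$, let $\widehat H_{a|v}(\cdot\mid z)$ be the empirical distribution function of $\widehat U_{a|D}$ among the points of $I_t$ with $\widehat U_{v|D}=z$. Set it to zero if there are none.
>    - Put $\widehat U_{a|Dv}=\lceil\widehat H_{a|v}(\widehat U_{a|D}\mid\widehat U_{v|D})\rceil_m$.
>    - Estimate all costs $\kappa_D$ from the empirical law of the $\widehat U$'s on $I_*$, and compute the weights (2).
>    - Select a maximum spanning tree on $N(D)$. Keep $\widehat U_{a|Dv}$ only if $\{a,v\}$ is selected.
>
> **Output:** The $K$ selected trees.

By (V2), the output always consists of the first $K$ trees of a vine. The algorithm takes $O(nd^3+nd\log n+Kd^4)$ operations; see Appendix A.

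**Theorem 3.6 (Recovery).** *Let $P$ be $\mathcal V$-simplified and $K$-faithful, and let $\lambda$ be admissible.*

1. *For i.i.d. observations from $P$, Algorithm 1 returns the first $K$ trees of $\mathcal V$ with probability tending to one as $n\to\infty$.*
2. *Suppose that, for all blocks with $|D|<K$, the functions $H_{a|v}$ of Lemma 3.1 are $L$-Lipschitz in each argument. Put $\Lambda=C(10L)^K/\Delta_\lambda$, where $C$ is a sufficiently large absolute constant. Let $\alpha\in(0,1)$, and let the observations be i.i.d. from any $P'$ with $\mathrm{TV}(P,P')\le1/\Lambda$. If*
$$n_0\ge \Lambda^3+\Lambda^2\log(d/\alpha),$$
*then Algorithm 1 returns the first $K$ trees of $\mathcal V$ with probability at least $1-\alpha$.*

Part 1 allows unbounded densities and tail dependence. Together with Theorem 3.3, it gives consistent recovery for almost all vines built from the standard families, without knowledge of the families. An unknown truncation level does not affect consistency. If the algorithm continues past it, the same proof covers the nontrivial trees, and any choice of later trees represents $P$.

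## 4 Comparison with Existing Methods

**Random search** Let $P$ be $(d-1)$-faithful and draw $M$ structures uniformly at random, as in Vatter and Nagler (2025). The probability that one of them is $\mathcal V$ is at most $M/(2^{(d-2)(d-3)/2-1}d!)$. Otherwise, by Theorem 3.4, every fitted candidate has excess log-loss at least $\Delta_0^2/162$, for any sample size and any estimator of the form (1). Uniform sampling thus needs $2^{(1/2-o(1))d^2}$ candidates to hit the optimum with constant probability.

**Greedy selection** The next example shows that the constants in Theorem 3.6 can be independent of $d$, in models where the default heuristic is inconsistent.

**Proposition 4.1.** *Fix $K\ge2$. For $\theta\in\mathbb R^K$ and $d>K$, consider the $K$-truncated D-vine with unknown variable order in which every edge of tree $t$ has the Frank copula with parameter $\theta_t$.*

1. *For almost every $\theta$, there is an admissible $\lambda>0$ such that $L$ and $1/\Delta_\lambda$ are bounded uniformly in $d$. Algorithm 1 then recovers the structure with probability $1-\alpha$ from $O(\log(d/\alpha))$ observations.*
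2. *For all $\theta$ in a nonempty open set, Dissmann's algorithm selects a wrong first tree with probability tending to one.*

## 5 Conclusion

The structure of a generic simplified vine is determined by its distribution. It can be read off one tree at a time, provided that each tree is judged by its consequences for the next one.

**Limitations** The results concern distributions that are simplified vines or close to one. They say nothing about the best vine approximation of an arbitrary distribution, or about ensembles. The sample bound grows exponentially in $K$, because errors propagate through the trees, and genericity gives no numerical lower bound on $\Delta_\lambda$. The Lipschitz condition excludes tail dependence, for which we prove consistency only. Theorem 3.3 does not cover adjacent Gaussian edges, or pair-copulas fixed at independence within the first $K$ trees. Finally, we report no experiments, and the binned estimator was chosen to keep the analysis simple.

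## A Details on the Algorithm

At each level, $\sum_D|N(D)|\le2d$, so there are $O(d^3)$ costs. The empirical distribution functions are constant on the cells of the grid. They are obtained from cumulative sums, and the integral over each cell is elementary. One cost therefore takes $O(n_0+m^3)=O(n_0)$ operations. Fitting the tables $\widehat H_{a|v}$ and updating the retained $\widehat U$'s takes $O(nd^2)$ operations in total. The margins take $O(nd\log n)$.

For the weights, form a directed graph on the ordered pairs from $N(D)$, with an arc $(x,y)\to(y,z)$ of cost $\kappa_D(x,z\mid y)$ for distinct $x,y,z$. Detours are its walks with at least one arc. For fixed $a$, the bottleneck version of Dijkstra's algorithm gives all $w_D(a,b)$ in $O(|N(D)|^3)$ operations. This is $O(d^4)$ per level.

## B Proofs of the Theoretical Results

### B.1 Proofs of Lemmas 3.1 and 3.5

*Proof of Lemma 3.1.* Say that $U_{x|S}$ is *above* $D$ if $D\subseteq S$, $x\notin S$, and both $S$ and $Sx$ are blocks. We show by induction on $d$ that the variables above $D$ are jointly independent of $\boldsymbol X_D$. There is nothing to prove if $D=[d]$.

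Otherwise, by (V1), the conditioned set of $[d]$ contains a variable $w\notin D$. Applying (V1) repeatedly, the blocks containing $w$ are $Y_0w,\dots,Y_{d-1}w$, where
$$\emptyset=Y_0\subset Y_1\subset\dots\subset Y_{d-1}=[d]\setminus w$$
are blocks. Writing $Y_j=Y_{j-1}y_j$, the block $Y_jw$ has label $(w,y_j\mid Y_{j-1})$.

The variable $\xi=U_{w|Y_{d-1}}$ is independent of $\boldsymbol X_{[d]\setminus w}$. Let $\mathcal R$ be the collection of variables above $D$ in the vine on $[d]\setminus w$. By induction, $(\xi,\mathcal R)$ is independent of $\boldsymbol X_D$.

The remaining variables above $D$ are $U_{w|Y_j}$ with $D\subseteq Y_j$, and $U_{y_j|Y_{j-1}w}$ with $D\subseteq Y_{j-1}$. If $D\subseteq Y_{j-1}$, then $U_{y_j|Y_{j-1}}$ belongs to $\mathcal R$. Inverting an h-function expresses $U_{w|Y_{j-1}}$ as a fixed function of $U_{w|Y_j}$ and $U_{y_j|Y_{j-1}}$. Descending from $j=d-1$, all variables of the first kind are functions of $(\xi,\mathcal R)$. One more h-function gives those of the second kind. This completes the induction.

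Each $W_a$ is above $D$, which proves the independence in part 1. Given $\boldsymbol X_D$, each $W_a$ is a strictly increasing transform of $U_{a|\emptyset}$, and the formula for $U_{a|Dv}$ follows.

For part 2, the set $Dv$ is a block and $a,b\in N(Dv)$. By part 1, $(U_{a|Dv},U_{b|Dv})$ is independent of $\boldsymbol X_{Dv}$, hence of $U_{v|D}$.

For part 3, use the same induction, with $t=|D|+1<d$; the other cases are trivial. If $w\notin N(D)$, deleting $w$ changes nothing. If $w\in N(D)$, then $D=Y_{t-1}$ and $w$ is a leaf of $T_D$ attached to $y_t$. Truncation gives $U_{w|Y_t}=\xi$. So $W_w$ is obtained from $W_{y_t}$ and the independent uniform variable $\xi$ by inverting the h-function of that edge. This attaches $w$ to the Markov tree. ∎

*Proof of Lemma 3.5.* If $a$ and $b$ are not adjacent, their path in $T_D$ is a detour. Its costs vanish by Lemma 3.1(2) and admissibility.

Now consider a detour without off-path triples, and concatenate the paths in $T_D$ between its consecutive entries. Each $v_i$ is interior to the path from $v_{i-1}$ to $v_{i+1}$, so this walk never backtracks. In a tree, such a walk is a path. Its length is at least $k\ge2$, so its endpoints are not adjacent. ∎

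### B.2 Stability and Proof of Theorem 3.4

For distribution functions on $[0,1]^3$, put
$$\|\mu-\mu'\|_*=\int|\mu-\mu'|(x,y,z)\,dx\,dy\,dz+\int|\mu-\mu'|(x,y,1)\,dx\,dy .$$
If $\mu,\mu'$ are the laws of $\boldsymbol Y,\boldsymbol Y'$, defined on one probability space, then
$$|\sigma(\mu)-\sigma(\mu')|\le\|\mu-\mu'\|_*\le2\sum_{j=1}^3\mathbb E|Y_j-Y_j'| . \tag{3}$$
The second inequality follows from $\int_0^1|1\{y\le x\}-1\{y'\le x\}|\,dx=|y-y'|$. The measure $r_D$ satisfies the bivariate analogue.

**Lemma B.1.** *The scores of any two distributions $P,P'$ with continuous margins and copula densities differ by at most $18\,\mathrm{TV}(P,P')$. The density (1) is continuous in $L^1$ as a function of the pair-copulas. In particular, the scores are continuous in the pair-copulas.*

*Proof.* Draw $\boldsymbol X_S$ from $P$ and then $X_a$ from the conditional law under $P'$. The result is within $\mathrm{TV}(P,P')$ of the margin $P'_{Sa}$, hence within twice that of $P_{Sa}$. Therefore
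$$\mathbb E_P\,\mathrm{TV}\big(P_{a|S}(\cdot\mid\boldsymbol X_S),P'_{a|S}(\cdot\mid\boldsymbol X_S)\big)\le2\,\mathrm{TV}(P_{Sa},P'_{Sa}). \tag{4}$$
Under a maximal coupling of $P$ and $P'$, this gives $\mathbb E|U_{a|S}-U'_{a|S}|\le3\,\mathrm{TV}(P,P')$. The first claim follows from (3).

Let $c_e^n\to c_e$ in $L^1$ for all edges. We use induction over blocks. For an edge $e=(a,b\mid D)$, the copula density of its block is $g\,c_e(\boldsymbol z)$, where $g=f_{Da}f_{b|D}$ and $\boldsymbol z=(u_{a|D},u_{b|D})$. Under $g$, the vector $\boldsymbol z$ is uniform on the square. The same holds for the corresponding $g^n$ and $\boldsymbol z^n$. By induction and (4), $g^n\to g$ in $L^1$ and $\boldsymbol z^n\to\boldsymbol z$ in probability under $g$. For any Lipschitz function $k$ on the square,
$$\|g^nc_e^n(\boldsymbol z^n)-gc_e(\boldsymbol z)\|_1\le\|c_e^n-k\|_1+\|c_e-k\|_1+\|g^nk(\boldsymbol z^n)-gk(\boldsymbol z)\|_1 .$$
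The last term tends to zero, and $k$ can be chosen arbitrarily close to $c_e$. ∎

*Proof of Theorem 3.4.* Consider the first tree in which the vines differ. By (V2), there is a common block $D$ with $|D|<K$ and common $N(D)$ such that $T_D\ne T_D'$. Take an edge $\{a,b\}$ of $T_D$ that is not in $T_D'$. The path from $a$ to $b$ in $T_D'$ is a detour. By Lemma 3.5, three of its consecutive vertices form an off-path triple for $T_D$.

The score of this triple is at least $\Delta_0$ under $P$. It is zero under $P'$, by Lemma 3.1(2). Lemma B.1 gives the total variation bound, and Pinsker's inequality gives the other. ∎

### B.3 Proof of Theorem 3.3

The proof reduces a vine to a Markov chain on three variables, so we treat that case first.

Let $q\in\mathcal P$ have an h-function $Q$ that is continuous on $(0,1)^2$. A *symmetry* of $q$ is an increasing homeomorphism $\varphi$ of $[0,1]$ for which there is another one, $\psi$, with
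$$Q(\psi(y)\mid\varphi(x))=Q(y\mid x)\qquad\text{for all }x,y\in(0,1). \tag{5}$$
We call $q$ *rigid* if the identity is the only symmetry of $q$ and of its transpose. Rigidity is preserved by reflecting either variable.

**Lemma B.2.** *Let $(A,B,Z)$ have density $p(x,z)q(x,y)$, where $p,q\in\mathcal P$ have continuous h-functions. The conditional copula of $(A,B)$ given $Z$ is not almost everywhere constant in either of the following cases:*

*(a) $q$ is rigid and $p$ is not the independence copula;*

*(b) $q$ is Gaussian with $\rho\neq0$, $p$ is not Gaussian, and the conditional median of $A$ given $Z=z$ is strictly monotone in $z$.*

*Proof.* Let $\varphi_z$ and $\psi_z$ be the conditional distribution functions of $A$ and $B$ given $Z=z$. For almost every $z$ they are homeomorphisms. The conditional copula has h-function $Q(\psi_z^{-1}(\cdot)\mid\varphi_z^{-1}(\cdot))$. If it is constant in $z$, then by continuity $\varphi_{z'}^{-1}\circ\varphi_z$ is a symmetry of $q$ for almost all $z,z'$.

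In case (a), $\varphi_z$ is then constant in $z$. So $A$ and $Z$ are independent, a contradiction.

In case (b), pass to normal scores. There (5) reads $\psi(y)-y=\rho(\varphi(x)-x)$, so every symmetry is a translation. Hence $\Phi^{-1}(A)=g(Z)+\xi$, where $g$ is the conditional median and $\xi$ is independent of $Z$. If a sum of two independent variables is normal, both are normal (Cramér, 1936). Since $g$ is strictly monotone and $g(Z)$ is normal, $g$ is an affine function of $\Phi^{-1}$. Thus $p$ is Gaussian, a contradiction. ∎

A map $\theta\mapsto f_\theta$ is *$L^1$-analytic* if it is locally a power series with coefficients in $L^1$ that converges absolutely in norm.

**Lemma B.3.** *Let $f_\theta$ be densities of $(A,B,Z)$ on $[0,1]^3$ with $Z$ uniform. Suppose they are $L^1$-analytic on a connected open set $\Theta$. Let $\mathcal Z$ be the set of $\theta$ for which the conditional copula of $(A,B)$ given $Z$ is almost everywhere constant. Then $\mathcal Z$ is a null set or $\mathcal Z=\Theta$.*

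*Proof.* For a permutation $\pi$ of $k$ elements and a bivariate density $g$, let $\ell_\pi(g)$ be the probability that $k$ independent points from $g$ have rank pattern $\pi$. This is a bounded $k$-linear form on $L^1$, evaluated at $(g,\dots,g)$. These probabilities depend only on the copula of $g$. They also determine it, because empirical copulas are functions of the rank pattern and converge (cf. Hoppen et al., 2013). So $\theta\in\mathcal Z$ exactly when, for every $\pi$,
$$G_\pi(\theta,z,z')=\ell_\pi(f_\theta(\cdot,\cdot,z))-\ell_\pi(f_\theta(\cdot,\cdot,z'))$$
vanishes for almost all $(z,z')$.

Take an open box $\mathcal B\subset\Theta$ on whose closure a power series for $f_\theta$ converges absolutely. By Tonelli's theorem, for almost every $z$ the series for $f_\theta(\cdot,\cdot,z)$ converges absolutely in $L^1([0,1]^2)$ throughout $\mathcal B$. Hence $G_\pi(\cdot,z,z')$ is real-analytic on $\mathcal B$ for almost all $(z,z')$.

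Suppose $\mathcal Z\cap\mathcal B$ has positive measure. By Fubini's theorem, for almost all $(z,z')$ the function $G_\pi(\cdot,z,z')$ vanishes on a set of positive measure, and therefore on $\mathcal B$. Thus $\mathcal B\subseteq\mathcal Z$. Every point consequently has a neighborhood in which $\mathcal Z$ is either null or everything. Connectedness completes the proof. ∎

Call a family $(c_\theta)$ in $\mathcal P$ *regular* if:

- it is $L^1$-analytic on a connected open parameter set;
- its $L^1$-closure contains the independence copula;
- its weak closure contains the comonotone or the countermonotone copula.

**Lemma B.4.** *The standard families and the Gaussian family are regular. Each standard family has a rigid member with continuous h-functions and strictly monotone conditional medians.*

This is verified in Appendix B.4. The member in Lemma B.4 is not Gaussian, since Gaussian copulas are not rigid.

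*Proof of Theorem 3.3.* The mixture families in part 2 are regular, and their $L^1$-closures contain all Frank densities. Openness in part 2 follows from Lemma B.1. Density follows from the statement about mixtures by taking the $\gamma_e$ small. It remains to prove the two almost-everywhere statements.

Fix a block $D$ with $t=|D|+1\le K$ and an off-path triple $(a,b\mid v)$. There are finitely many such choices, so it suffices to show that $s_D(a,b\mid v)=0$ only on a null set.

*Step 1: pair-copulas with a positive score.* We construct pair-copulas for trees $t,\dots,K$, each in the $L^1$-closure of its family, that make the score positive whatever the earlier trees carry. Put the independence copula on all edges of these trees except those of $T_D$. By Lemma 3.1(3), $(W_x)_{x\in N(D)}$ is then a Markov tree on $T_D$, with a law that does not depend on the earlier pair-copulas.

Let $o$ be the vertex common to the three paths between $a$, $b$ and $v$. The triple is off-path, so $o\ne v$. Exchanging $a$ and $b$ if necessary, we may assume $o\neq b$. Let $\{o,v'\}$ and $\{o,b'\}$ be the first edges on the paths from $o$ to $v$ and to $b$. As edges of $T_t$ they share the vertex $Do$, so they are not both Gaussian. By Lemma B.4, we can give them densities $p$ and $q$, respectively, that satisfy case (a) or (b) of Lemma B.2.

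On every other edge of $T_D$, take a sequence of family members converging weakly to the comonotone or countermonotone copula. After reflecting some variables, all these limits are comonotone. Reflections affect neither the vanishing of the score nor the hypotheses of Lemma B.2.

The vector $(A,B,Z)=(W_o,W_{b'},W_{v'})$ has density $p(x,z)q(x,y)$ along the whole sequence. The differences $W_a-A$, $W_b-B$ and $W_v-Z$ tend to zero in probability. Fix $x,y$ and let $G(z)=\mathbb P(A\le x,B\le y\mid Z=z)$. By the Markov property,
$$\mathbb P(A\le x,B\le y\mid W_v)=\mathbb E[G(Z)\mid W_v].$$
Since $Z$ and $W_v$ are uniform, approximating $G$ in $L^1$ by continuous functions shows that $\mathbb E|G(Z)-G(W_v)|\to0$. It follows that
$$\mathbb P(W_a\le x,W_b\le y\mid W_v=\cdot\,)\to G\quad\text{in }L^1(0,1).$$

Along a subsequence, this convergence holds at almost every $z$ for all rational $x,y$. The limiting conditional margins are continuous, so the conditional copulas converge for almost every $z$. By Lemma B.2 their limit is not constant. Hence the score is positive for some term of the sequence. Call the pair-copulas of this term the *targets*.

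*Step 2: moving to the targets.* Suppose the score vanishes on a parameter set of positive measure. List the edges of trees $K,K-1,\dots,t$, in this order of trees. We replace their pair-copulas by the targets one at a time. We claim that after each replacement the score still vanishes on a set of positive measure in the remaining parameters. These sets are closed, by Lemma B.1.

When edge $e$ is reached, all trees after its own carry independence copulas. Fix all remaining parameters except $\theta_e$. The copula density is then
$$c^\circ(\boldsymbol u)\,c_{\theta_e}(u_{a_e|D_e},u_{b_e|D_e}),$$
where $c^\circ$ is the density of the vine with independence on $e$. Neither $c^\circ$ nor the two arguments depend on $\theta_e$. Under $c^\circ$ the arguments are uniform on the square. So the map from the pair-copula on $e$ to the joint density is a linear isometry of $L^1$ spaces.

Moreover, $(W_a,W_b,W_v)$ is a function of $\boldsymbol u$ that involves only trees before $T_t$. Its density is therefore a bounded linear image of $c_{\theta_e}$, and is $L^1$-analytic in $\theta_e$.

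By Fubini's theorem, for a set of positive measure of the other parameters, the score vanishes on a set of $\theta_e$ of positive measure. By Lemma B.3, it then vanishes for all $\theta_e$. By Lemma B.1, it also vanishes at the target. This proves the claim.

After the last replacement, the score vanishes at the targets for some choice of the earlier pair-copulas. This contradicts Step 1. ∎

### B.4 Proof of Lemma B.4

Rotations are reflections, and the unrotated families are exchangeable. It is enough to treat these, in one order of the arguments. We use the usual formulas (Joe, 2014, Chapter 4).

**Limits.** The Frank and Gaussian families contain independence. The densities tend pointwise to $1$ for Clayton as $\theta\to0$, for Gumbel and Joe as $\theta\to1$, and for Student $t$ with $\rho=0$ as $\nu\to\infty$. Scheffé's lemma gives $L^1$ convergence. The comonotone copula is the limit as $\theta\to\infty$ or $\rho\to1$.

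**Analyticity.** By Cauchy's estimates, it suffices to extend the density holomorphically to a complex neighborhood of each parameter value, with an integrable bound. We use the following observation. Suppose a uniformly bounded collection of holomorphic functions is bounded below by a positive constant at a real parameter value. Then, on a smaller neighborhood, all of them stay in one compact subset of the right half-plane. Their powers with bounded holomorphic exponents are therefore holomorphic and uniformly bounded.

*Frank and Gaussian.* The Frank density is analytic on a neighborhood of $[0,1]^2\times\mathbb R$. In the Gaussian case, pass to normal scores. The real part of the quadratic form stays positive definite for nearby complex $\rho$.

*Clayton.* For $x\le y$ and $r=x/y$, the density is
$$(1+\theta)\,y^{-1}r^\theta(1+r^\theta-x^\theta)^{-2-1/\theta}.$$
The last bracket is at least $1$ for real $\theta$. The extension is $O(1/y)$, which is integrable over $x\le y$.

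*Joe.* Put $\bar x=1-x$ and $\bar y=1-y$. For $r=\bar y/\bar x\le1$ and $R=1+r^\theta-\bar y^\theta$, the density is
$$\bar x^{-1}r^{\theta-1}R^{1/\theta-2}(\theta-1+\bar x^\theta R).$$
Here $R\ge1$ for real $\theta$, and the extension is $O(1/\bar x)$.

*Gumbel.* Put $\xi=-\log x$ and $\zeta=-\log y$. For $r=\zeta/\xi\le1$ and $R=(1+r^\theta)^{1/\theta}$, the density in these coordinates is
$$e^{-\xi R}\,r^{\theta-1}R^{1-2\theta}\big(R+(\theta-1)/\xi\big).$$
Near a real parameter, $\operatorname{Re}R\ge1/2$. The extension is $O(e^{-\xi/2}(1+1/\xi))$, which is integrable over $0<\zeta\le\xi$.

*Student $t$.* Let $F_\nu$ be the $t$ distribution function, and put
$$\ell=\min(x,1-x),\qquad \zeta=\ell^{2/\nu},\qquad g=\ell^{1/\nu}F_\nu^{-1}(x),\qquad w=\frac{\nu}{\nu+F_\nu^{-1}(x)^2}.$$
The incomplete beta representation of $F_\nu$ gives $\ell=w^{\nu/2}G(w,\nu)$, with $G$ analytic and positive near $(0,\nu_0)$. By the implicit function theorem, $w=\zeta\Psi(\zeta,\nu)$, with $\Psi$ analytic and nonzero near $(0,\nu_0)$. Thus $g^2=\nu/\Psi-\nu\zeta$ for small $\ell$. For $\ell$ bounded away from zero, the quantile is analytic in $\nu$ uniformly in $x$, by compactness.

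Hence $g$ has a uniformly bounded holomorphic extension to a disc about $\nu_0$ that does not depend on $x$. Also, $R=\nu\zeta+g^2$ is bounded below by a positive constant at $\nu_0$. Use primes for the same quantities at $y$. For $\ell\le\ell'$ and $r=(\ell/\ell')^{1/\nu}$, the density is an analytic function of $(\rho,\nu)$ times
$$\frac r{\ell'}\,R^{(\nu+1)/2}R'^{(\nu+1)/2}\Big(R+\frac{(rg'-\rho g)^2}{1-\rho^2}\Big)^{-(\nu+2)/2}.$$
The extension is $O(1/\ell')$, which is integrable over $\ell\le\ell'$.

**Rigidity.** We start with a criterion.

**(R)** Suppose $Q(y\mid x)$ is strictly monotone in $x$, and $Q(\cdot\mid x)$ tends to a strictly increasing function as $x\to0$ or as $x\to1$. Then the identity is the only symmetry.

Indeed, taking that limit in (5) gives $\psi=\mathrm{id}$, and monotonicity then gives $\varphi=\mathrm{id}$.

The h-functions of Clayton, Frank (with $\theta>0$) and Joe are, respectively,
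$$\big(1+x^\theta(y^{-\theta}-1)\big)^{-1-1/\theta},\qquad \Big(1+e^{\theta x}\,\frac{e^{-\theta y}-e^{-\theta}}{1-e^{-\theta y}}\Big)^{-1},\qquad (1-\bar y^\theta)\big(1+\bar y^\theta(\bar x^{-\theta}-1)\big)^{1/\theta-1}.$$
Criterion (R) applies, with $x\to1$ for the first and $x\to0$ for the others. Strict monotonicity in $x$ also gives strictly monotone conditional medians.

For Gumbel, $Q=e^{\xi-S}(\xi/S)^{\theta-1}$ with $S=(\xi^\theta+\zeta^\theta)^{1/\theta}$. This is again strictly monotone in $x$. Its tails satisfy
$$Q\sim e^{-\zeta}\zeta^{1-\theta}k_0(\xi)\quad(\zeta\to\infty),\qquad 1-Q\sim\theta^{-1}\zeta^\theta k_1(\xi)\quad(\zeta\to0),$$
where $k_0(\xi)=e^\xi\xi^{\theta-1}$ and $k_1(\xi)=(\xi+\theta-1)\xi^{-\theta}$. Write a symmetry $\varphi$ on the $\xi$ scale. Taking ratios in (5) at two values of $\xi$ shows that $k_0\circ\varphi/k_0$ and $k_1\circ\varphi/k_1$ are constant. The first fact gives $\varphi(\xi)/\xi\to1$ as $\xi\to\infty$, so the second constant is $1$. Since $k_1$ is strictly decreasing, $\varphi=\mathrm{id}$.

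For Student $t$, on the scale of $t_\nu$ quantiles,
$$Q(y\mid x)=F_{\nu+1}\big((y-\rho x)/k(x)\big),\qquad k(x)\propto\sqrt{\nu+x^2}.$$
By (5), $\psi$ is affine with slope $k(\varphi(x))/k(x)$, so this ratio is constant. Since $\varphi$ is onto and $k$ has a positive minimum, the ratio is $1$. Thus $|\varphi(x)|=|x|$, and $\varphi=\mathrm{id}$. The conditional median $\rho x$ is strictly monotone if $\rho\ne0$. ∎

### B.5 Proof of Theorem 3.6

Consider the *reference run* of Algorithm 1, in which every selected tree is replaced by the true $T_D$. Suppose all costs estimated in this run have error less than $\Delta_\lambda/2$. By Lemma 3.5, true edges then have weight above $\Delta_\lambda/2$, and all other pairs have weight below it. By induction over the levels, the actual run coincides with the reference run.

It suffices to bound the errors in the reference run. There, the functions $\widehat U$ built at level $t$ depend only on $I_0,\dots,I_t$. Each $\widehat U_{a|S}$ is a function of $\boldsymbol X_{Sa}$. Let $\varepsilon=\mathrm{TV}(P,P')$, with $\varepsilon=0$ in part 1.

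*Step 1: sampling errors.* Consider the following $O(d^4)$ quantities:

- the marginal errors $\sup_x|\widehat F_a(x)-F_a(x)|$;
- for each table, with $\widehat P_t$ the empirical measure on $I_t$,
$$J=\sum_z\sup_x\big|(\widehat P_t-P)(\widehat U_{a|D}\le x,\ \widehat U_{v|D}=z)\big|;$$
- for each triple or pair used in a cost, the distance $\|\cdot\|_*$, or its bivariate analogue, between its empirical law on $I_*$ and its law under $P$.

Replacing $P$ by $P'$ changes each quantity by at most $2\varepsilon$. After this replacement, condition on the folds that define the functions involved. The first quantity has expectation $O(n_0^{-1/2})$ by the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990). The third has expectation $O(n_0^{-1/2})$ by a pointwise variance bound.

For the second, let $n_z$ and $p_z$ be the count and the probability of bin $z$. Applying the same inequality within each bin gives
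$$\mathbb EJ\le\sum_z\mathbb E\Big[\frac{\sqrt{\pi n_z/2}}{n_0}+\Big|\frac{n_z}{n_0}-p_z\Big|\Big]=O\big(\sqrt{m/n_0}\big).$$

Changing one observation changes each quantity by at most $2/n_0$. Apply the bounded differences inequality (McDiarmid, 1989) and a union bound. With probability at least $1-\alpha$, all the original quantities, and also $1/m$, are at most $\eta/3$, where
$$\eta=C_1\Big(n_0^{-1/3}+\sqrt{\log(d/\alpha)/n_0}+\varepsilon\Big)$$
and $C_1$ is an absolute constant. We work on this event.

*Step 2: propagation.* From now on the folds are fixed, and expectations refer to a new observation $\boldsymbol X\sim P$. Let $\delta_t$ be the largest value of $\mathbb E|\widehat U_{a|S}-U_{a|S}|$ among the functions built up to level $t$. Then $\delta_0\le\eta$.

Fix $D$ of size $t-1$ and distinct $a,v\in N(D)$. Write $\widehat W_a=\widehat U_{a|D}$, $H=H_{a|v}$ and $\delta=\delta_{t-1}$. Define
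$$\bar H(x\mid z)=\mathbb P(\widehat W_a\le x\mid\widehat W_v=z).$$
With $p_z$ now the bin probability under $P$, and $\widehat p_z$ the empirical one,
$$p_z|\widehat H-\bar H|\le|p_z-\widehat p_z|+|\widehat p_z\widehat H-p_z\bar H|.$$
Summing over the bins and allowing for rounding gives
$$\mathbb E\big|\widehat U_{a|Dv}-\bar H(\widehat W_a\mid\widehat W_v)\big|\le2J+1/m\le\eta. \tag{6}$$

Let $\boldsymbol X'$ be a conditionally independent copy of $\boldsymbol X$ given $\widehat W_v$, and mark its transforms by primes. The pair $(\boldsymbol X,\boldsymbol X')$ is exchangeable, $\widehat W_v'=\widehat W_v$, and
$$\bar H(\widehat W_a\mid\widehat W_v)=\mathbb P(\widehat W_a'\le\widehat W_a\mid\boldsymbol X).$$
The bin $\widehat W_v'$ is a function of $\boldsymbol X'_{Dv}$. So, by Lemma 3.1(1), the conditional distribution function of $W_a'$ given $(\boldsymbol X,\boldsymbol X'_{Dv})$ is $H(\cdot\mid W_v')$. In particular,
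$$\mathbb P(W_a'\le W_a\mid\boldsymbol X)=\mathbb E[H(W_a\mid W_v')\mid\boldsymbol X].$$

Put $E=|\widehat W_a-W_a|$. The events $\{\widehat W_a'\le\widehat W_a\}$ and $\{W_a'\le W_a\}$ can differ only if $|W_a-W_a'|\le E+E'$. By exchangeability and $U_{a|Dv}=H(W_a\mid W_v)$,
$$\mathbb E\big|\bar H(\widehat W_a\mid\widehat W_v)-U_{a|Dv}\big|\le2\,\mathbb P(|W_a-W_a'|\le2E)+\mathbb E\|H(\cdot\mid W_v')-H(\cdot\mid W_v)\|_\infty. \tag{7}$$
Moreover, $\mathbb EE\le\delta$ and $\mathbb E|W_v-W_v'|\le2\delta$.

Finally, by (3) and Step 1, every estimated cost has error at most
$$3\eta+10\,\delta_K. \tag{8}$$

*Step 3: part 2.* Given $\boldsymbol X$, the variable $W_a'$ has density at most $L$. The two terms in (7) are thus at most $8L\delta$ and $2L\delta$. With (6), this gives
$$\delta_t\le10L\,\delta_{t-1}+\eta.$$
Since $L\ge1$, we obtain $\delta_K\le2(10L)^K\eta$. The hypotheses give $\eta\le3C_1/\Lambda$. So (8) is at most $69C_1\Delta_\lambda/C$, which is less than $\Delta_\lambda/2$ for $C>138C_1$.

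*Step 4: part 1.* We show that the right side of (7) tends to zero with $\delta$, uniformly in the fitted functions. For $\gamma>0$,
$$\mathbb P(|W_a-W_a'|\le2E)\le\frac\delta\gamma+\int_0^1\sup_x\big\{H(x+2\gamma\mid z)-H(x-2\gamma\mid z)\big\}\,dz .$$
The integral tends to zero with $\gamma$, because almost every $H(\cdot\mid z)$ is uniformly continuous.

The map $z\mapsto H(\cdot\mid z)$ is bounded and measurable with values in $C[0,1]$. It can therefore be approximated within $\gamma$ in $L^1$ by a Lipschitz map $G$. Both $W_v$ and $W_v'$ are uniform, so the second term of (7) is at most $2\gamma+2\,\mathrm{Lip}(G)\,\delta$. Let $\delta\to0$ and then $\gamma\to0$.

Now take $\alpha=1/n_0$, so that $\eta\to0$. Induction on $t$ in (6) and (7) gives $\delta_K\to0$ on the event of Step 1. Hence (8) is eventually less than $\Delta_\lambda/2$. ∎

### B.6 Proof of Proposition 4.1

Label the variables in their true order. They form a segment of a stationary, reversible Markov chain of order $K$. Its transition density is a product of $K$ Frank densities, so it lies between $1/b$ and $b$ for some $b=b(\theta)$. For $D\ne\emptyset$ we have $|N(D)|\le2$. Thus only $D=\emptyset$ has off-path triples, and for other blocks the functions $H_{a|v}$ are Frank h-functions.

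*Faithfulness.* Fix an off-path triple, say with $a$ between $v$ and $b$. Its density is analytic on a neighborhood of $[0,1]^3\times\mathbb R^K$, so Lemma B.3 applies. For $\theta_1>0$ and $\theta_2=\dots=\theta_K=0$, the triple is a Markov chain whose two copulas are iterates of the Frank kernel.

These iterates are symmetric and have positive continuous densities on the closed square. Their h-functions are strictly decreasing in the conditioning variable, because this property is preserved under composition of kernels. By (R) they are rigid, and Lemma B.2(a) gives a positive score. There are countably many triples up to translation. So, for almost every $\theta$, all off-path scores are positive and all $\theta_t\neq0$.

*Uniformity in $d$.* Let $\lambda>0$ be the smallest dependence measure $r$ among the $K$ Frank copulas. The lower bound on the transition density gives Doeblin's condition for blocks of $K$ consecutive variables. Hence $r_\emptyset(i,j)\to0$ as $|i-j|\to\infty$. Apart from finitely many triples up to translation, every cost is then at least $\lambda/2$. The remaining off-path triples have positive scores, so $\inf_d\Delta_\lambda>0$.

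For $|a-v|\le K$, there are finitely many functions $H_{a|v}$, and each is smooth on the closed square. For $|a-v|>K$, let $\boldsymbol w$ be the values of the $K$ variables that follow $v$ in the direction of $a$. Then
$$H_{a|v}(x\mid z)=\int f(z,\boldsymbol w)\,\mathbb P(U_{a|\emptyset}\le x\mid\boldsymbol w)\,d\boldsymbol w ,$$
where $f$ is the smooth copula density of $K+1$ consecutive variables. The derivative in $x$ is at most $b$, and the derivative in $z$ is at most $\|\partial_zf\|_\infty$ in absolute value. So $L$ is bounded uniformly in $d$, and part 1 follows from Theorem 3.6.

*Greedy selection.* If $\theta_1=0$ and $\theta_2\ne0$, neighboring variables are independent, while variables at distance two have a Frank copula with nonzero Kendall's tau. By continuity, on an open set of $\theta$ the pair $\{1,3\}$ has larger absolute Kendall's tau than $\{1,2\}$. With probability tending to one, the same holds for the empirical values. Exchanging these two edges then increases the weight of the true first tree, so Dissmann's algorithm does not select it. ∎
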